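\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{maindefinition}[theorem]{Main Definition}
\newtheorem{mainquestion}[theorem]{Main Question}
\newtheorem{question}[theorem]{Question}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\HOD}{\mathrm{HOD}}

\title[Categorical large cardinals of every complexity]{Categorical large cardinals of every complexity and the soft killing of noncategoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Solberg determined the implications among four ways in which a model $V_\kappa$ of second-order set theory can be categorical, and they asked whether forcing can move a given cardinal into a prescribed cell of their diagram. We determine the diagram for Boolean combinations of $\Sigma^k_j$ sentences at all finite orders, under the same large cardinal hypothesis. We then show that, from $\Sigma^1_2$ upward, forcing can lower the complexities of the simplest categorical theory and the simplest categorical sentence for $V_\kappa$ to prescribed values, subject to two inequalities, while preserving all inaccessible cardinals. Over $L$ the inequalities are necessary. This answers the three forcing questions of Hamkins and Solberg, the first positively and the other two negatively.
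\end{abstract}

\maketitle

Second-order set theory leaves only the height of its models undetermined. By a theorem of Zermelo \cite{Zer30}, a model of $\ZFC_2$ is a copy of $V_\kappa$ for some inaccessible cardinal $\kappa$, and so a categorical extension of $\ZFC_2$ is a way of telling one inaccessible cardinal from all the others. Hamkins and Solberg \cite{HS20} classify these cardinals by what it takes to do so. They call $\kappa$ \emph{sententially categorical} when one further sentence suffices and \emph{theory categorical} when a set of sentences suffices, and each notion has a first-order and a second-order form. A sentence is a special kind of theory, and first-order logic is part of second-order logic. These trivial implications leave a Venn diagram with five cells.

\begin{theorem}[{Hamkins and Solberg \cite[\S\S4--5]{HS20}}]\label{HS}\
\begin{enumerate}
\item Given $\cc^+$ many inaccessible cardinals, none of the five cells is empty.
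\item Any inaccessible cardinal can be made first-order sententially categorical by forcing that preserves all inaccessible cardinals.
\end{enumerate}
\end{theorem}

The forcing of statement (2) sends every cardinal to the bottom cell. Following the killing-them-softly theme of Carmody \cite{Car17}, Hamkins and Solberg ask at the end of \cite[\S4]{HS20} whether one can stop along the way. Their three questions concern an arbitrary inaccessible cardinal $\kappa$.
\begin{enumerate}
\item[(Q1)] If $\kappa$ is not second-order theory categorical, can forcing make it so, while it still lacks both first-order theory categoricity and second-order sentential categoricity?
\item[(Q2)] If $\kappa$ is not first-order theory categorical, can forcing make it so, with second-order sentential categoricity failing in the extension?
\item[(Q3)] If $\kappa$ is not second-order sententially categorical, can forcing make it so, with first-order theory categoricity failing in the extension?
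\end{enumerate}
They also point out that categoricity can be graded by order and by quantifier complexity, although their diagram treats only the four basic notions. The two matters are parts of one problem.

\begin{mainquestion}
Which complexities are possible for the simplest categorical theory and the simplest categorical sentence of a model of $\ZFC_2$, and which of them can be imposed on a given model by forcing?
\end{mainquestion}

In this article we shall strengthen both parts of theorem \ref{HS}. The five cells divide into infinitely many, and all of them are inhabited. More substantially, forcing can move a given cardinal to a prescribed cell, accurately to a single quantifier. The difficulty is that any feature added to distinguish $\kappa$ tends to supply a simple categorical sentence for it. We shall avoid this by adding the same feature at a set of smaller cardinals, chosen so that they imitate $\kappa$ exactly as far as desired.

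The study of second-order characterizable cardinals goes back to Garland \cite{Gar74}; see also V\"a\"an\"anen \cite{Vaa12}. More recently, Saarinen, V\"a\"an\"anen and Woodin \cite{SVW24} have used forcing to control whether complete second-order sentences are categorical. That is a different problem from ours, but we shall use a coding device that also appears in their work.

\section{Main definition and preliminary results}

We work in $\ZFC$, and forcing always means set forcing. Consider the language of set theory with variables of all finite types. A sentence \emph{holds at} an inaccessible cardinal $\kappa$ if it is true when the variables of type $k$ range over $V_{\kappa+k}$. The sentences of \emph{order} $n$ are those using only types below $n$. For $k\geq1$, a $\Sigma^k_j$ formula consists of $j$ alternating blocks of quantifiers of type $k$, the first block existential, followed by a formula quantifying only over lower types. We take $\Sigma^0_j$ to be the L\'evy class $\Sigma_j$.

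A \emph{level} is an ordinal $\xi=\omega\cdot k+j$ with $2\leq\xi<\omega^2$, and $\Gamma_\xi$ is the set of Boolean combinations of $\Sigma^k_j$ sentences. We begin at $2$ because all inaccessible cardinals agree on the $\Sigma_1$ sentences. Sentences are identified with their usual normal forms, so that the sets $\Gamma_\xi$ increase with $\xi$, and $\Gamma_{\omega\cdot n}=\bigcup_{\xi<\omega\cdot n}\Gamma_\xi$ consists of all sentences of order $n$. We write $\infty$ for $\omega^2$ and $\Gamma_\infty$ for the set of all sentences. Let $\Th_\xi(\kappa)$ be the set of $\Gamma_\xi$ sentences holding at $\kappa$, and write $\delta\equiv_\xi\kappa$ when $\delta$ and $\kappa$ are inaccessible and $\Th_\xi(\delta)=\Th_\xi(\kappa)$.

\begin{maindefinition}
Suppose that $\kappa$ is inaccessible.
\begin{enumerate}
\item The \emph{sentential rank} $s(\kappa)$ is the least level $\xi$ such that some $\Gamma_\xi$ sentence holds at $\kappa$ and at no other inaccessible cardinal.
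\item The \emph{theory rank} $t(\kappa)$ is the least level $\xi$ such that $\delta\equiv_\xi\kappa$ holds for no $\delta\neq\kappa$.
\item The \emph{freshness rank} $f(\kappa)$ is the least level $\xi$ such that $\delta\equiv_\xi\kappa$ holds for no $\delta<\kappa$.
\end{enumerate}
Each rank is $\infty$ if there is no such level. The \emph{profile} of $\kappa$ is the pair $(t(\kappa),s(\kappa))$. A pair $(a,b)$ is \emph{admissible} if $2\leq a\leq b\leq\infty$ and $b$ is either a successor ordinal or $\infty$.
\end{maindefinition}

The notion of freshness comes from \cite[\S1]{HS20}. A cardinal is theory categorical in order $n$ just in case $t(\kappa)\leq\omega\cdot n$, and likewise for the other two ranks. Thus the five cells of theorem \ref{HS} are
\begin{gather*}
s<\omega,\qquad t\leq\omega<s<\omega\cdot2,\qquad t\leq\omega\text{ and }\omega\cdot2<s,\\
\omega<t\leq s<\omega\cdot2,\qquad \omega<t\leq\omega\cdot2<s.
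\end{gather*}
In what follows, level $3$ corresponds to $\Sigma_3$ and level $\omega+2$ to $\Sigma^1_2$.

\begin{maintheorem}\label{Main}\
\begin{enumerate}
\item Every profile is admissible. If there are $\cc^+$ many inaccessible cardinals, then every admissible pair is a profile.
\item If $\kappa$ is inaccessible and $(a,b)$ is admissible, with $\omega+2\leq a\leq f(\kappa)$ and $b\leq s(\kappa)$, then $\kappa$ has profile $(a,b)$ in a forcing extension with the same inaccessible cardinals.
\item With at most $\cc$ many exceptions, every inaccessible cardinal can be given any admissible profile $(a,b)$ with $a\geq3$ in a forcing extension with the same inaccessible cardinals.
\item If $V=L$ and forcing changes the profile of $\kappa$ to a different profile $(a,b)$, then $a\leq f(\kappa)$ and $b\leq s(\kappa)$.
\end{enumerate}
\end{maintheorem}

We shall use some standard facts about the hierarchy, which hold uniformly at all inaccessible cardinals (see \cite{Lev71} and \cite[\S\S0, 6]{Kan03}). For $j\geq1$, the class $\Sigma^k_j$ is closed under conjunction, disjunction, quantifiers over $\omega$ and existential quantifiers of type $0$. Truth for the sentences of level $\omega\cdot k+j$ has a $\Delta^k_{j+1}$ definition. Finally, any assertion of the form ``some $V_\beta$ satisfies $\psi(x)$'' is $\Sigma_2$. In particular, it is $\Sigma_2$ to say that some inaccessible cardinal satisfies a given sentence or has a given theory, of whatever order.

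\begin{observation}\label{Basic}
Let $\xi$ be a level and $\kappa$ inaccessible.
\begin{enumerate}
\item If $\kappa$ is the least inaccessible cardinal satisfying some $\Gamma_\xi$ sentence, then $s(\kappa)\leq\xi$.
\item If $\delta<\kappa$ and $\delta\equiv_2\kappa$, then every sentence true at $\delta$ is true at an inaccessible cardinal below $\delta$.
\item For each $\Sigma_2$ formula $\psi$, there is a $\Gamma_{\xi+1}$ sentence holding at exactly those inaccessible $\delta$ for which $V_\delta\models\psi(\Th_\xi(\delta))$.
\item We have $f(\kappa)\leq t(\kappa)\leq s(\kappa)$. If $f(\kappa)<t(\kappa)$, then $t(\kappa)=f(\kappa)+1$ and $s(\kappa)=\infty$.
\end{enumerate}
\end{observation}

\begin{proof}
These are graded forms of arguments in \cite[\S1]{HS20}. For (1), conjoin the sentence with the $\Pi_2$ assertion that no inaccessible cardinal satisfies it. For (2), if $\varphi$ holds at $\delta$, then the $\Sigma_2$ assertion that $\varphi$ holds at some inaccessible cardinal is true in $V_\kappa$ and hence in $V_\delta$.

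For (3), write $\xi=\omega\cdot k+j$. The truth definition shows that ``$x$ is the set of true $\Gamma_\xi$ sentences'' is $\Sigma^k_{j+1}$. So is the assertion that some such $x$ satisfies $\psi$.

The inequalities of (4) are immediate. If $f(\kappa)=\eta<t(\kappa)$, then $\kappa\equiv_\eta\lambda$ for some $\lambda>\kappa$, and so $s(\kappa)=\infty$ by (2). By (3), a $\Gamma_{\eta+1}$ sentence says that no smaller inaccessible cardinal has the same $\Gamma_\eta$ theory. This sentence and $\Th_\eta(\kappa)$ together characterize $\kappa$.
\end{proof}

\section{The implication diagram at every level}

Hamkins and Solberg fill several of their cells with the least cardinal having a suitable reflection property. Let us give a form of this argument that computes the ranks exactly. For later use with forcing, we relativize it to a sentence $\mu$.

Call an inaccessible cardinal \emph{marked} if $\mu$ holds at it. For an admissible pair $(a,b)$, say that $\kappa$ is \emph{$(a,b)$-reflecting for $\mu$} if it is marked and
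\begin{enumerate}
\item[(R1)] for each level $\xi<a$, there is a marked $\delta<\kappa$ with $\delta\equiv_\xi\kappa$;
\item[(R2)] for each level $\xi<b$, every sentence of $\Th_\xi(\kappa)$ holds at some marked $\delta<\kappa$.
\end{enumerate}

\begin{theorem}\label{Least}
If $\mu\in\Gamma_\ell$ for a level $\ell$, and $\kappa$ is the least cardinal that is $(a,b)$-reflecting for $\mu$, then
$$a\leq f(\kappa)=t(\kappa)\leq\max(a,\ell)\qquad\text{and}\qquad b\leq s(\kappa)\leq\max(b,\ell).$$
In particular, if $\ell\leq a$, then $\kappa$ has profile $(a,b)$.
\end{theorem}

\begin{proof}
The lower bounds follow from (R1) and (R2). The existence of an $(a,b)$-reflecting cardinal for $\mu$ is a $\Sigma_2$ assertion, false at $\kappa$ and true at every larger inaccessible cardinal. Hence $f(\kappa)=t(\kappa)$.

Suppose that $a<\infty$ and that some $\delta<\kappa$ has $\delta\equiv_{\max(a,\ell)}\kappa$. Then $\delta$ is marked. By observation \ref{Basic}(3), the instance of (R1) for a level $\xi<a$ is a sentence of $\Gamma_{\xi+1}\subseteq\Gamma_a$, and so it passes from $\kappa$ to $\delta$. Applying observation \ref{Basic}(2) to the sentences $\mu\wedge\varphi$ shows that $\delta$ also satisfies (R2). This contradicts the minimality of $\kappa$, and so $f(\kappa)\leq\max(a,\ell)$.

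Suppose now that $b<\infty$. If $b=2$, then (R1) and (R2) are vacuous. Otherwise $b=\eta+1$ for a level $\eta$, and all levels mentioned in (R1) and (R2) are at most $\eta$. Quantifiers over levels and sentences amount to quantifiers over $\omega$, so the two conditions form a single $\Sigma_2$ assertion about $\Th_\eta(\kappa)$. In either case, being $(a,b)$-reflecting for $\mu$ is expressed by a sentence of $\Gamma_{\max(b,\ell)}$, and observation \ref{Basic}(1) gives the bound on $s(\kappa)$.
\end{proof}

Statement (1) of the main theorem follows, with an exact existence hypothesis for each cell.

\begin{theorem}\label{Diagram}
Every profile is admissible. If $(a,b)$ is admissible and some inaccessible $\kappa$ has $f(\kappa)\geq a$ and $s(\kappa)\geq b$, then the least such $\kappa$ has profile $(a,b)$. If there are $\cc^+$ many inaccessible cardinals, this happens for every admissible pair.
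\end{theorem}

\begin{proof}
We have $t\leq s$, and no new sentences appear at limit levels, so profiles are admissible. If $\mu$ is a tautology, then by observation \ref{Basic}(1) a cardinal $\kappa$ is $(a,b)$-reflecting for $\mu$ exactly when $f(\kappa)\geq a$ and $s(\kappa)\geq b$. Now apply theorem \ref{Least} with $\ell=2$. Among $\cc^+$ many inaccessible cardinals there are $\delta<\kappa$ with $\delta\equiv_\infty\kappa$, and then $f(\kappa)=s(\kappa)=\infty$.
\end{proof}

\section{Marking cardinals by forcing}

To give a cardinal a prescribed profile, it now suffices to make it the least $(a,b)$-reflecting cardinal for a sentence of low complexity. We therefore want a sentence whose truth can be set independently at different inaccessible cardinals, over an arbitrary ground model. The forcing should be homogeneous, so that the ground model can predict the resulting theories.

Let $B$ be a set of at most $\cc$ many inaccessible cardinals, and let
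$$\mathbb C_B=\Add(\omega,1)*\prod_{\delta\in B}\Add(\delta,1).$$
The first step adds a Cohen real $c$. The product has full support and is computed in $V[c]$, with $\Add(\delta,1)$ taken to be the tree $2^{<\delta}$. That a small forcing can make a later Cohen subset detectable is a theme of Hamkins \cite{Ham98}.

Recall that a \emph{ground} is an inner model of $\ZFC$ over which the universe is a set-forcing extension. We use the ground-model definability theorem of Laver \cite{Lav07} and Woodin in the following form \cite[theorem 12]{FHR15}: there is a parameter-free first-order formula ``$x\in W_r$'' such that, in any model of $\ZFC$, the classes $W_r$ are exactly the grounds. Let $\mu_2$ be this $\Sigma^1_2$ sentence:
\begin{quote}
There is an unbounded class $X$ of ordinals such that, for every unbounded $Y\subseteq X$ and every $r$, if $W_r$ contains all proper initial segments of $Y$, then $W_r$ contains all reals.
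\end{quote}
We also use Easton's lemma \cite[lemma 15.19]{Jec03}: in a product of a $\lambda^+$-c.c.\ forcing and a ${\leq}\lambda$-closed forcing, every $\lambda$-sequence of ordinals in the extension belongs to the extension by the first factor.

\begin{theorem}\label{Cohen}
Let $B$ be a set of at most $\cc$ many inaccessible cardinals, and let $\delta$ be inaccessible.
\begin{enumerate}
\item The forcing $\mathbb C_B$ preserves the inaccessibility of $\delta$. The sentences true at $\delta$ in the extension are exactly those forced to hold there by the trivial condition of $\mathbb C_{B\cap(\delta+1)}$.
\item In the extension, $\mu_2$ holds at $\delta$ if and only if $\delta\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
In $V[c]$, split the product into the factors below $\delta$, at $\delta$ and above $\delta$. The first has size less than $\delta$, since $|B|<\delta$. The second is trivial or is ${<}\delta$-closed of size $\delta$. The third is ${\leq}|V_{\delta+\omega}|$-closed. By Easton's lemma, the second factor adds no sequences of length less than $\delta$ over the extension by the first, and the third adds nothing further to $V_{\delta+\omega}$. So $\delta$ remains inaccessible, and its theory is settled by $\mathbb C_{B\cap(\delta+1)}$. Both steps of that forcing are weakly homogeneous, and the second is defined from a parameter in $V$. The trivial condition therefore decides every statement with parameters in $V$. This proves (1), and we may ignore the factor above $\delta$ in proving (2).

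Let $N$ be the extension of $V$ by the small forcing $\mathbb C_{B\cap\delta}$. Suppose first that $\delta\notin B$. Every unbounded $X\subseteq\delta$ in $N$ has an unbounded subset $Y\in V$, because a single condition in the generic filter forces unboundedly many ordinals into $X$. The old $V_\delta$ is a ground of $V_\delta^N$ that contains all proper initial segments of $Y$ and omits $c$. So $\mu_2$ fails at $\delta$.

Suppose now that $\delta\in B$, so that we force over $N$ with $\mathbb M=(2^{<\delta})^{V[c]}$. Since $N$ is a countably closed extension of $V[c]$, the union of any descending $\omega$-sequence from $\mathbb M$ in $N$ is a condition. We claim that the generic set $X\subseteq\delta$ witnesses $\mu_2$. As $\mathbb M$ does not change $V_\delta^N$, the classes $W_r$ of this structure belong to $N$. So let $W$ be one of them, and suppose that $p\in\mathbb M$ forces over $N$ that $\dot Y$ is an unbounded subset of $\dot X$ with all proper initial segments in $W$. We must show that every $z\in(2^\omega)^N$ lies in $W$. We shall code $z$ into the interlacing of three sets, a device going back to Gitik \cite{Git85} and Veli\v{c}kovi\'c and Woodin \cite{VW98}, and applied to subclubs of a generic club in \cite{SVW24}.

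Work in $N$, and define $h:\omega\to3$ by $h(2i)=2$ and $h(2i+1)=z(i)$. We build three descending sequences $p^0_i,p^1_i,p^2_i$, starting from $p$, such that the three conditions at step $i$ have a common length $\alpha_i$. At step $i$, extend $p_i^{h(i)}$ to force some particular ordinal $\beta\geq\alpha_i$ into $\dot Y$ and to have length $\alpha_{i+1}>\beta$. Extend the other two conditions by zeros to length $\alpha_{i+1}$.

Let $\alpha=\sup_i\alpha_i$. For each $u<3$, extend $\bigcup_i p^u_i$ to a condition deciding $\dot Y\cap\alpha$, say with value $y_u\in W$. Since $\dot Y$ is forced to be contained in $\dot X$, we have
$$y_u\cap[\alpha_i,\alpha_{i+1})\neq\varnothing\quad\text{if and only if}\quad u=h(i).$$
Let $\beta_0$ be the least element of $y_0\cup y_1\cup y_2$ at or above $\alpha_0$. Let $\beta_{i+1}$ be the least element of this union above $\beta_i$ that does not lie in the same $y_u$ as $\beta_i$. Consecutive values of $h$ differ, so $\beta_i\in[\alpha_i,\alpha_{i+1})$, and $h(i)$ is the unique $u$ with $\beta_i\in y_u$. This recursion can be carried out in $W$. Hence $h$ and $z$ belong to $W$.
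\end{proof}

We must also know that predicting the theory of the extension costs no additional quantifiers. This is the usual computation of the forcing relation, which we record in the form needed.

\begin{observation}\label{Translation}
Suppose that, for each inaccessible $\delta$ under consideration, $\mathbb P\subseteq V_\delta$ is a forcing notion preserving the inaccessibility of $\delta$, and $N_0\subseteq V_\delta$ is a set of names whose values are always exactly the sets of rank less than $\delta$ in the extension. Suppose that $\mathbb P$, $N_0$ and the atomic forcing relation on $N_0$ are uniformly first-order definable in $V_\delta$. Then ``$p$ forces that $\varphi$ holds at $\delta$'' is uniformly first-order when $\varphi$ is first-order, and uniformly $\Sigma^k_j$ when $\varphi$ is $\Sigma^k_j$ with $k,j\geq1$.
\end{observation}

\begin{proof}
Let $N_{k+1}$ consist of all subsets of $N_k\times\mathbb P$. With a flat pairing function, the members of $N_k$ are objects of type $k$. Any name $\tau$ for an object of type $k+1$ is forced equal to
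$$\{(\dot Y,q)\in N_k\times\mathbb P\mid q\Vdash\dot Y\in\tau\},$$
and so by induction $N_k$ names exactly the objects of type $k$.

For $\dot X\in N_{k+1}$, we have $p\Vdash\dot Y\in\dot X$ just in case densely many $q\leq p$ admit some $(\dot Z,r)\in\dot X$ with $q\leq r$ and $q\Vdash\dot Y=\dot Z$. Equality at positive types reduces by extensionality to membership. It follows by induction that for $k\geq1$, only quantifiers of type below $k$ are needed to define $N_k$ and to express the forcing relation for any formula whose own quantifiers have type below $k$. Lastly, $p\Vdash\forall X\,\psi(X)$ for $X$ of type $k$ just in case $p\Vdash\psi(\dot X)$ for all $\dot X\in N_k$, and the corresponding equivalence for $\exists X$ holds by the maximum principle. So the quantifier prefix of type $k$ is unchanged.
\end{proof}

\section{Killing noncategoricity softly}\label{Section.Soft}

Marking $\kappa$ alone would make it the unique inaccessible cardinal satisfying $\mu_2$. Instead, we pass through the smaller inaccessible cardinals in order, and mark each one that would, if marked, exhibit something not yet seen at a marked cardinal. The point will be that $\kappa$ has nothing new to exhibit. We mark it anyway, and it becomes the first marked cardinal of that kind.

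Fix an admissible pair $(a,b)$. Say that a set of sentences $T$ is \emph{old} over a family $\mathcal F$ of such sets if
\begin{enumerate}
\item[(O1)] for each level $\xi<a$, some $T'\in\mathcal F$ has $T'\cap\Gamma_\xi=T\cap\Gamma_\xi$;
\item[(O2)] for each level $\xi<b$, every sentence of $T\cap\Gamma_\xi$ belongs to some $T'\in\mathcal F$.
\end{enumerate}
Otherwise $T$ is \emph{new} over $\mathcal F$. Thus a marked cardinal is $(a,b)$-reflecting exactly when its theory is old over the theories of the smaller marked cardinals.

\begin{theorem}\label{Soft}
Suppose that $\kappa$ is inaccessible and $(a,b)$ is admissible, with $\omega<a\leq f(\kappa)$ and $b\leq s(\kappa)$. Then there is a set $B$ of at most $\cc$ many inaccessible cardinals such that $\mathbb C_B$ forces $\kappa$ to be the least $(a,b)$-reflecting cardinal for $\mu_2$.
\end{theorem}

\begin{proof}
By recursion on the inaccessible cardinals $\delta\leq\kappa$, we define a theory $F(\delta)$ and decide whether $\delta$ belongs to a set $A$. Let $F(\delta)$ consist of the sentences forced to hold at $\delta$ by $\mathbb C_{(A\cap\delta)\cup\{\delta\}}$. Put $\delta$ into $A$ just in case $F(\delta)$ is new over $\{F(\gamma)\mid\gamma\in A\cap\delta\}$.

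Each $\delta\in A$ is the first member of $A$ to exhibit some sentence or some pair $(\xi,F(\delta)\cap\Gamma_\xi)$. So $A$ has size at most $\cc$ at every stage, and the recursion makes sense. Whether or not $\delta$ enters $A$, we have that
\begin{equation}\tag{$*$}
F(\delta)\text{ is old over }\{F(\gamma)\mid\gamma\in A,\ \gamma\leq\delta\}.
\end{equation}

Each inaccessible $V_\delta$ computes the recursion below $\delta$ correctly. Hence $A\cap\delta$ is defined in $V_\delta$ by a fixed first-order formula, with no parameters, since $a$ and $b$ are definable ordinals. The forcing $\mathbb C_{(A\cap\delta)\cup\{\delta\}}$ can accordingly be presented as a definable subclass of $V_\delta$. It satisfies the hypotheses of observation \ref{Translation}, with $N_0$ the set of $\mathbb C_{A\cap\delta}$-names in $V_\delta$. Moreover, $F(\delta)$ is a complete theory by theorem \ref{Cohen}, so membership in it respects the Boolean connectives. It follows that for every level $\xi\geq\omega$ and every $\varphi\in\Gamma_\xi$, there is a sentence $\varphi^*\in\Gamma_\xi$ such that, for all inaccessible $\delta\leq\kappa$,
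$$\varphi\in F(\delta)\quad\text{if and only if}\quad\varphi^*\text{ holds at }\delta\text{ in }V.$$

We claim that $\kappa\notin A$. Since $\omega<a\leq b$, it is enough to verify (O1) and (O2) at levels $\xi\geq\omega$. If $\omega\leq\xi<a$, then $\xi<f(\kappa)$, so there is $\delta<\kappa$ with $\delta\equiv_\xi\kappa$. The translation gives $F(\delta)\cap\Gamma_\xi=F(\kappa)\cap\Gamma_\xi$, and by $(*)$ this set is $F(\gamma)\cap\Gamma_\xi$ for some $\gamma\in A\cap\kappa$. If $\omega\leq\xi<b$ and $\varphi\in F(\kappa)\cap\Gamma_\xi$, then $\xi<s(\kappa)$, so by observation \ref{Basic}(1) the sentence $\varphi^*$ holds at some inaccessible $\delta<\kappa$. Thus $\varphi\in F(\delta)$, and by $(*)$ again $\varphi\in F(\gamma)$ for some $\gamma\in A\cap\kappa$. This proves the claim.

Now force with $\mathbb C_B$, where $B=A\cup\{\kappa\}$. By theorem \ref{Cohen}, the cardinals marked by $\mu_2$ are exactly the members of $B$, and the theory of each $\delta\in B$ is $F(\delta)$. This theory is new over its predecessors when $\delta\in A$, and old when $\delta=\kappa$. So $\kappa$ is the only $(a,b)$-reflecting cardinal for $\mu_2$.
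\end{proof}

Since $\mu_2\in\Gamma_{\omega+2}$, statement (2) of the main theorem follows by applying theorem \ref{Least} in the extension. The forcing is mild: it consists of a Cohen real followed by an Easton product, and so under the $\GCH$ it preserves all cardinals and cofinalities.

\section{Forcing first-order categoricity}

To reach the first-order levels we need a first-order mark. We adapt the one used for theorem \ref{HS}(2) in \cite[\S4]{HS20}, where the $\GCH$ is made to fail cofinally often below $\kappa$ but not below any smaller inaccessible cardinal. This forcing is not homogeneous, and so we shall have to choose conditions as well as cardinals.

For an infinite strong limit cardinal $\nu$, possibly $\omega$, let $\nu'$ be the next strong limit cardinal. Call the cardinals $\nu'$ \emph{coding points}. For a coding point $\gamma$, let
$$\mathbb R^0_\gamma=\Add(\gamma^{++},1)\qquad\text{and}\qquad\mathbb R^1_\gamma=\Add(\gamma^+,(2^\gamma)^{++}).$$
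Both are ${\leq}\gamma$-closed and have size less than $\gamma'$. The first forces the $\GCH$ at $\gamma^+$ and the second forces its failure, and further forcing of size less than $\gamma$ affects neither outcome. Let $\mu_1$ be the $\Pi_3$ sentence saying that the $\GCH$ fails at $\gamma^+$ for unboundedly many coding points $\gamma$.

A set of ordinals $S$ is \emph{Easton} if $S\cap\iota$ is bounded in $\iota$ for every inaccessible $\iota$. Let $B$ be a set of at most $\cc$ many inaccessible cardinals, and for $\delta\in B$ let $I_\delta$ be the interval $(\sup(B\cap\delta),\delta)$. The conditions of $\mathbb Q_\delta$ are the triples $(\alpha,S,e)$ such that
\begin{itemize}
\item $\alpha<\delta$, and $S$ is an Easton set of coding points in $I_\delta\cap\alpha$;
\item $e$ is a function on an Easton set of coding points in $I_\delta\cap\alpha$, with $e(\gamma)\in\mathbb R^1_\gamma$ when $\gamma\in S$ and $e(\gamma)\in\mathbb R^0_\gamma$ otherwise.
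\end{itemize}
A condition $(\bar\alpha,\bar S,\bar e)$ extends $(\alpha,S,e)$ if $\bar\alpha\geq\alpha$, $\bar S\cap\alpha=S$ and $\bar e$ extends $e$ coordinatewise. Let $\mathbb E_B$ be the full-support product of the $\mathbb Q_\delta$ for $\delta\in B$. All coding points exceed $\cc$, so descending sequences of length less than $\cc^+$ have greatest lower bounds, obtained by taking unions.

\begin{theorem}\label{Easton}
Suppose that $B$ as above has a largest element $\kappa$.
\begin{enumerate}
\item The forcing $\mathbb E_B$ preserves all inaccessible cardinals. For $\delta\in B$, the factors above $\delta$ do not affect the sentences true at $\delta$.
\item In the extension, an inaccessible $\delta\leq\kappa$ satisfies $\mu_1$ if and only if $\delta\in B$.
\item Presented as $\mathbb E_{B\cap\kappa}\times\mathbb Q_\kappa$, the forcing satisfies the hypotheses of observation \ref{Translation} at $\kappa$, uniformly in the parameter $B\cap\kappa$.
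\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu<\kappa$ be an infinite strong limit cardinal, and let $\delta$ be the least element of $B$ above $\nu$. Say that a condition \emph{passes} $\nu$ if its coordinate $(\alpha,S,e)$ at $\delta$ has $\alpha>\nu$. Such conditions are dense, and below any of them the forcing is a product of two parts. The \emph{lower part at $\nu$} consists of the factors before $\delta$ and the restriction of $e$ to coding points at most $\nu$. It has size less than $\nu'$. The remaining part involves only coding points at least $\nu'$. It is ${\leq}\nu'$-closed, since a union of $\nu'$ many Easton sets of such points is Easton. By Easton's lemma, every $\nu'$-sequence of ordinals in the extension belongs to the extension by the lower part.

It follows that the strong limit cardinals and the inaccessible cardinals up to $\kappa$ are preserved. Those above $\kappa$ are preserved because $\mathbb E_B$ has size $\kappa$. Forcing creates no cardinals of either kind, so the coding points are unchanged. For $\delta\in B$, the factors above $\delta$ are ${\leq}\delta'$-closed and the others have a product of size $\delta$, so the former add nothing to $V_{\delta+\omega}$. This proves (1).

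The lower part at a coding point $\gamma=\nu'<\kappa$ is the product of one $\mathbb R^i_\gamma$ with the lower part at $\nu$, which has size less than $\gamma$. Hence the $\GCH$ fails at $\gamma^+$ exactly when $\gamma$ lies in one of the generic sets $S$. For $\delta\in B$, the set added by $\mathbb Q_\delta$ is unbounded in $\delta$ by density. An inaccessible $\iota<\kappa$ outside $B$ lies in some $I_\delta$, because $|B|<\iota$. Below $\iota$, the set added by $\mathbb Q_\delta$ agrees with that of a single condition, and so it is bounded there. This proves (2).

For (3), let $N_0$ consist of all $\mathbb E_B$-names in $V_\kappa$. Each set of rank less than $\kappa$ in the extension is added by some lower part, and so has such a name. Given $\sigma,\tau\in N_0$, choose a strong limit $\nu<\kappa$ above $\sup(B\cap\kappa)$ with $\sigma,\tau\in V_\nu$. Below a condition $q$ passing $\nu$, the lower part of the generic filter determines which conditions in $V_\nu$ belong to that filter. Thus $\sigma$ and $\tau$ convert recursively into names for the lower part, a set forcing in $V_\kappa$, and $V_\kappa$ can determine whether $q$ forces $\sigma\in\tau$ or $\sigma=\tau$. An arbitrary condition forces such a formula exactly when all its extensions passing $\nu$ do.
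\end{proof}

\begin{theorem}\label{FirstOrder}
Suppose that $\kappa$ is inaccessible, that $V_\kappa\models V=\HOD$, and that $(a,b)$ is admissible. Assume that either
\begin{enumerate}
\item $\delta\equiv_\infty\kappa$ for some $\delta<\kappa$; or
\item $a=2$ and $b\leq s(\kappa)$, where $b=\infty$ or $b=\omega\cdot n+1$ for some $n\geq1$.
\end{enumerate}
Then $\kappa$ is the least $(a,b)$-reflecting cardinal for $\mu_1$ in a forcing extension with the same inaccessible cardinals.
\end{theorem}

\begin{proof}
Let $\Delta=\Gamma_{\omega\cdot n}$ if we are in case (2) with $b=\omega\cdot n+1$, and let $\Delta=\Gamma_\infty$ otherwise. Thus $\Delta$ contains all sentences of level below $b$. Fix a computable enumeration $\varphi_0,\varphi_1,\dots$ of $\Delta$.

By recursion on the inaccessible $\delta\leq\kappa$ with $V_\delta\models V=\HOD$, we define a set $A$, theories $F(\delta)\subseteq\Delta$ and conditions $p_\delta\in\mathbb E_{(A\cap\delta)\cup\{\delta\}}$. At stage $\delta$, the conditions $p_\gamma$ for $\gamma\in A\cap\delta$, padded with trivial coordinates, will form a descending sequence. Let $q_0$ be its greatest lower bound, trivial at $\delta$. Let $q_{i+1}$ be the least extension of $q_i$, in the canonical well-order of $V_\delta$, deciding whether $\varphi_i$ holds at $\delta$. Let $p_\delta$ be the greatest lower bound of the $q_i$, and let $F(\delta)$ be the set of $\varphi_i$ decided positively. Put $\delta$ into $A$ just in case $F(\delta)$ is new over $\{F(\gamma)\mid\gamma\in A\cap\delta\}$. As in theorem \ref{Soft}, the set $A$ has size at most $\cc$, so the lower bounds exist, and $(*)$ holds at every stage.

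The recursion below $\delta$ is uniformly first-order definable in $V_\delta$, and so is $q_0$. For fixed $i$, the definition of $q_{i+1}$ adds only first-order quantifiers and connectives to the forcing relations for $\varphi_0,\dots,\varphi_i$ and their negations. By observation \ref{Translation}, these relations have the same orders as the sentences themselves. There is therefore a sentence $\varphi_i^*\in\Delta$ holding at an inaccessible $\delta\leq\kappa$ exactly when $V_\delta\models V=\HOD$ and $\varphi_i\in F(\delta)$.

In case (1), it follows that $F(\delta)=F(\kappa)$ for some $\delta<\kappa$. In case (2), condition (O1) is vacuous, and each $\varphi\in F(\kappa)$ lies in some earlier $F(\delta)$, because $\varphi^*$ has level below $s(\kappa)$. In both cases $(*)$ shows that $\kappa\notin A$.

Force with $\mathbb E_B$ below $p_\kappa$, where $B=A\cup\{\kappa\}$. By theorem \ref{Easton}, the marked cardinals up to $\kappa$ are the members of $B$. Since $p_\kappa$ extends $p_\delta$ for each $\delta\in B$, the sentences of $\Delta$ true at $\delta$ are those in $F(\delta)$. So $\kappa$ is $(a,b)$-reflecting for $\mu_1$, and no smaller cardinal is.
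\end{proof}

For most cardinals the assumption $V=\HOD$ can be removed. The first assertion below is statement (3) of the main theorem.

\begin{theorem}\label{Almost}
Each of the following can be achieved by forcing that preserves all inaccessible cardinals.
\begin{enumerate}
\item Apart from at most $\cc$ many exceptions, every inaccessible cardinal can be given any admissible profile $(a,b)$ with $a\geq3$.
\item Apart from countably many exceptions, every inaccessible cardinal can be given theory rank at most $3$ together with any sentential rank of the form $\omega\cdot n+1$, for $n\geq1$, or $\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $X$ is a set of $\cc^+$ many exceptions to (1). Force with the Easton-support iteration of length $\sup X$ in which the generic filter chooses, at each coding point $\gamma$, between $\mathbb R^0_\gamma$ and $\mathbb R^1_\gamma$ as defined at that stage. This is the familiar lottery version of McAloon's coding \cite{McA71}, used for example in \cite{AGH12}. The iteration is ${\leq}\beth_\omega$-closed, so it adds no reals and preserves $\cc^+$. For each infinite strong limit $\nu$, it factors as forcing of size less than $\nu'$ followed by ${\leq}\nu'$-closed forcing. As in theorem \ref{Easton}, it therefore preserves the coding points and the inaccessible cardinals, and the $\GCH$ at $\gamma^+$ records the choice made at $\gamma$.

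If $\delta\in X$, then every bounded subset of $\delta$ in the extension appears at some stage below $\delta$. By density, it is subsequently recorded on a block of consecutive coding points below $\delta$. So $V_\delta\models V=\HOD$ in the extension. There are still only $\cc$ many theories, so $\delta\equiv_\infty\kappa$ holds there for some $\delta<\kappa$ in $X$. Since $\mu_1\in\Gamma_3$, theorems \ref{FirstOrder} and \ref{Least} give further extensions in which $\kappa$ has any admissible profile with $a\geq3$. This contradicts $\kappa\in X$.

For (2), apply the same preparation to a set $X$ of $\omega_1$ many exceptions. There are only countably many sentences, so some $\kappa\in X$ has $s(\kappa)=\infty$ in the extension. Case (2) of theorem \ref{FirstOrder} now gives the contradiction.
\end{proof}

The restriction $a\geq3$ cannot be dropped in general. If $\kappa$ is an inaccessible limit of inaccessible cardinals, then its countably many true $\Sigma_2$ sentences all have witnesses in some smaller inaccessible $V_\delta$. Since $V_\delta\prec_{\Sigma_1}V_\kappa$, we get $\delta\equiv_2\kappa$, and so $t(\kappa)\geq3$ in every extension with the same inaccessible cardinals.

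\section{The limits of forcing}

Let us now show that the inequalities in the main theorem are the best possible. Over the constructible universe, no forcing can raise any of the three ranks, even if it is allowed to destroy other inaccessible cardinals.

\begin{theorem}\label{L}
Assume $V=L$, and suppose that $\kappa$ is inaccessible in a forcing extension $V[G]$. Then none of $f(\kappa)$, $t(\kappa)$ and $s(\kappa)$ is larger in $V[G]$ than in $V$. If the profile $(a,b)$ of $\kappa$ in $V[G]$ differs from its profile in $V$, then $a\leq f(\kappa)^V$ and $b\leq s(\kappa)^V$.
\end{theorem}

\begin{proof}
Work in $V[G]$. We claim that for each $\varphi\in\Gamma_\xi$, there is a $\Gamma_\xi$ sentence expressing at every inaccessible $\delta$ that $\varphi$ holds at $\delta$ in $L$. The computation is the one familiar from the relativization of indescribability to $L$.

At type $0$, constructibility is $\Sigma_1$. At type $k\geq1$, it is $\Sigma^k_1$. Indeed, by condensation, a set $X\in V_{\delta+k}$ is constructible just in case it belongs to $L_\alpha$ for a limit $\alpha<|V_{\delta+k-1}|^+$. This holds just in case some well-founded extensional relation on a subset of $V_{\delta+k-1}$ satisfies the sentence characterizing the limit levels of $L$ and has a point collapsing to $X$. The relation and the collapsing map below that point are objects of type $k$. Their required properties use only quantifiers of lower type. This includes well-foundedness, since $\omega$-sequences from $V_{\delta+k-1}$ are coded in $V_{\delta+k-1}$.

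Now restrict all quantifiers of a $\Sigma^k_j$ sentence to $L$. The restrictions on variables of type below $k$ introduce no quantifiers of type $k$. At type $k$, the $\Sigma^k_1$ condition $X\in L$ occurs positively after $\exists X$ and negatively after $\forall X$, and so is absorbed into the corresponding block. This proves the claim.

Every inaccessible cardinal of $V[G]$ is inaccessible in $L$. By the claim, two of them that differ at level $\xi$ in $L$ still differ at level $\xi$ in $V[G]$, and a categorical $\Gamma_\xi$ sentence for $\kappa$ in $L$ yields one in $V[G]$. So the ranks do not increase, and in particular $b\leq s(\kappa)^V$.

Suppose finally that $a>f(\kappa)^V$. Then
$$f(\kappa)^{V[G]}\leq f(\kappa)^V<a=t(\kappa)^{V[G]}\leq t(\kappa)^V.$$
Observation \ref{Basic}(4), applied in each model, gives $t(\kappa)^V=f(\kappa)^V+1=a$ and $s(\kappa)^V=\infty=b$. So the profile has not changed.
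\end{proof}

This completes the proof of main theorem \ref{Main}.

\section{The three questions}

We may now return to the coarser classification by order. Define the \emph{theory order} of $\kappa$ to be the least $n\geq1$ with $t(\kappa)\leq\omega\cdot n$, or $\infty$ if there is none, and define the \emph{sentential order} similarly from $s(\kappa)$. Over $L$, the next theorem determines all possible changes of these orders, including those to first order.

\begin{theorem}\label{Orders}
Let $1\leq m\leq n\leq\infty$ with $m$ finite. Suppose that the inaccessible cardinal $\kappa$ is not fresh in any order below $m$ and not sententially categorical in any order below $n$. If $m=1<n$, assume also that $V_\kappa\models V=\HOD$. Then $\kappa$ has theory order $m$ and sentential order $n$ in a forcing extension with the same inaccessible cardinals.

Conversely, if $V=L$ and $\kappa$ has these orders in some forcing extension, then either it satisfies the hypotheses above or it has these orders already.
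\end{theorem}

\begin{proof}
If $n=1$, force with $\mathbb E_{\{\kappa\}}$, which makes $\kappa$ the least inaccessible cardinal satisfying $\mu_1$. Otherwise let $b=\omega\cdot(n-1)+1$, or $b=\infty$ if $n=\infty$. If $m=1$, apply case (2) of theorem \ref{FirstOrder}. If $m\geq2$, apply theorem \ref{Soft} with $a=\omega\cdot(m-1)+1$. In each case the bounds of theorem \ref{Least} give the stated orders. The converse follows from theorem \ref{L}.
\end{proof}

\begin{theorem}
The answer to \textup{(Q1)} is positive. The answers to \textup{(Q2)} and \textup{(Q3)} are negative if $V=L$ and there are $\omega_2$ many inaccessible cardinals. Under that assumption, \textup{(Q3)} fails even for a cardinal that is neither first-order theory categorical nor second-order sententially categorical.
\end{theorem}

\begin{proof}
If $t(\kappa)>\omega\cdot2$, then $f(\kappa)\geq\omega\cdot2$ and $s(\kappa)>\omega\cdot2$ by observation \ref{Basic}(4). By the main theorem, we may force $\kappa$ to have profile $(\omega\cdot2,s(\kappa)^V)$. This answers (Q1), and it does so without changing the sentential rank or the class of inaccessible cardinals.

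Assume now that $V=L$ and that there are $\omega_2=\cc^+$ many inaccessible cardinals. By theorem \ref{Diagram}, some cardinal has profile $(\omega+1,\omega+1)$. It is not first-order theory categorical, and by theorem \ref{L} it remains second-order sententially categorical as long as it remains inaccessible. This refutes (Q2).

Next, let $\kappa$ be the least inaccessible cardinal with $t(\kappa)>\omega$. By minimality $f(\kappa)\leq\omega$, and so $s(\kappa)=\infty$ by observation \ref{Basic}(4). Thus $\kappa$ has neither kind of categoricity. Any forcing that makes it second-order sententially categorical changes its profile, and so by theorem \ref{L} makes its theory rank at most $\omega$. This refutes (Q3).
\end{proof}

The counterexample to (Q2) was second-order sententially categorical from the start. If such cardinals are excluded, then the answer becomes positive whenever $V_\kappa\models V=\HOD$, by theorem \ref{Orders}, and in any universe it is positive with at most countably many exceptions, by theorem \ref{Almost}. We have not determined whether exceptions can occur.

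\begin{question}
Does $\ZFC$ prove that an inaccessible cardinal which is not second-order sententially categorical can be forced to be first-order theory categorical while remaining not second-order sententially categorical?
\end{question}

Hamkins and Solberg stress that categoricity and reflection pull against each other. The profile of a cardinal records where one gives way to the other, once for theories and once for sentences. For all but continuum many inaccessible cardinals, both points can be placed at any admissible levels from $\Sigma_3$ upward, with the class of inaccessible cardinals held fixed. The complexity of a categorical account of $V_\kappa$ thus depends very little, in general, on the position of $\kappa$ among the inaccessible cardinals, and very much on which sets the background universe supplies.

\end{document}
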